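\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}

\title{Free Sets: The Sharp Threshold for\\ Set Mappings on All Subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set mapping assigns to each proper subset $A$ of an $n$-set an element outside $A$. A set is \emph{free} if it contains the image of none of its subsets. A problem of Erd\H{o}s and Hajnal asks for the largest $h(n)$ such that every set mapping has a free set of size $h(n)$. In 1971, Erd\H{o}s and Spencer placed $h(n)-\log_2 n$ between $-(1+o(1))\log_2\log_2 n$ and $(3+o(1))\log_2\log_2 n$. In this paper, we prove that
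\[
h(n)=\bigl\lfloor \log_2 n-\log_2\log_2 n+2+o(1)\bigr\rfloor ,
\]
which gives the exact value of $h(n)$ for almost all $n$.

More generally, if each subset is mapped to at most $\ell$ elements, then the number of points needed to force a free set of size $d$ is $(1+o(1))\,\ell d\,2^{d-2}$, uniformly in $\ell$. Our mappings are built on the dimension argument behind the cooling codes of Chee, Etzion, Kiah, and Vardy. Using spreads, we also obtain explicit mappings that are evaluated in polylogarithmic time and whose free sets exceed the optimum by at most three elements.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Set mappings are a basic model of dependence. Each subset $A$ of a ground set generates a few elements outside $A$, and one looks for a large set in which no element is generated by the others. Such a set is called \emph{free}. If the ground set is a binary vector space and every set generates its sum, then freeness is essentially linear independence, and the largest free sets have about $\log n$ elements. Throughout, $n$ is the size of the ground set, $\log$ is to base $2$, and $\ln$ is the natural logarithm.

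An arbitrary set mapping need not have any algebraic structure, and it is natural to ask how much smaller its free sets can be. Let $h(n)$ be the largest integer such that every mapping $f$ which sends each proper subset $A$ of an $n$-set to an element $f(A)\notin A$ has a free set of size $h(n)$. The determination of $h(n)$ is the subject of this paper.

\subsection{Related Work}

The study of set mappings defined on subsets goes back to Erd\H{o}s and Hajnal~\cite{EH58}. For mappings defined only on the $k$-subsets, with $k$ fixed, Spencer~\cite{Spe72} showed that free sets of size $\Omega(n^{1/k})$ always exist. Conlon, Fox, and Sudakov~\cite{CFS16} showed that this order is correct when the size of the images is a large enough constant depending on $k$. A version for general graphs was recently studied by Gishboliner, Jin, and Sudakov~\cite{GJS26}.

Mappings defined on all the subsets of a finite set were considered by Erd\H{o}s and Hajnal in~\cite{EH68}. They found a mapping for which the subsets of any set of size $\log n+(3+o(1))\log\log n$ generate the whole ground set. Erd\H{o}s and Spencer~\cite{ES71} then treated the free set problem and proved that
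\begin{equation}
\label{eq:ES}
\log n-(1+o(1))\log\log n\;<\;h(n)\;<\;\log n+(3+o(1))\log\log n .
\end{equation}
We know of no published improvement of~\eqref{eq:ES}. The vector space example easily lowers the upper bound to $\log n+O(1)$, but this still leaves a gap of order $\log\log n$. The results for fixed $k$ do not apply, since the subsets that matter here have about $\frac12\log n$ elements.

\subsection{Our Contributions}

We close the gap in~\eqref{eq:ES} and also determine the constant term. Let $N(d,\ell)$ be the least number of points that forces a free $d$-set when every image has at most $\ell$ elements. Our results are as follows.

\begin{itemize}
\item[\bf A.] We show that $N(d,\ell)\le(1+o(1))\,\ell d\,2^{d-2}$. This is half of what a first moment count gives.
\item[\bf B.] We construct set mappings which show that $N(d,\ell)\ge(1-o(1))\,\ell d\,2^{d-2}$. Consequently, $h(n)=\lfloor\log n-\log\log n+2\rfloor$ for all $n$ outside a set of natural density zero.
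\item[\bf C.] For all large $n$, we give an explicit set mapping with no free set of size $h(n)+4$. It can be evaluated in time polynomial in $\log n$.
\end{itemize}
The error terms in {\bf A} and {\bf B} are $O(\log d/\sqrt d)$ and do not depend on $\ell$.

\subsection{The Link with Cooling Codes}

Chee, Etzion, Kiah, and Vardy~\cite{CEKV} introduced cooling codes in order to avoid transitions on the $t$ hottest wires of a bus. Their optimal construction rests on two facts. First, a $(t+1)$-dimensional subspace of $\F_2^n$ has a nonzero vector that vanishes on any $t$ prescribed coordinates. Second, the subspaces of a partial spread share no nonzero vector, so such a vector identifies its subspace and can carry a message.

With $t=n-d$, the first fact gives a family of sets that has a member inside every $d$-set, while a typical $d$-set contains only a bounded number of members. A random family would need unboundedly many members per $d$-set for the same guarantee. To obtain a set mapping, we would like each member of the family to have an element that is generated by its other elements. This can be arranged for the large members, but there are too many small ones. When a $d$-set contains only small members, we use its remaining elements to write a message that points at one of them. A random code for this message gives {\bf B}, and a code based on a partial spread gives {\bf C}.

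We use three further ideas from the literature. The proof of {\bf A} adapts de Caen's proof~\cite{deC83} of his bound on Tur\'an numbers to edges of varying size. The rule for the large members adapts the modular strategy for Cheney's card trick described by Kleber~\cite{Kle02}. The use of spreads for writing in the presence of stuck symbols goes back to Dumer~\cite{Dum89}.

\subsection{Organization}

Section~\ref{sec:prelim} contains the definitions and a reduction to the case $\ell=1$. Results {\bf A}, {\bf B}, and {\bf C} are developed in Sections~\ref{sec:bounds}, \ref{sec:construction}, and~\ref{sec:spreads}, respectively. In Section~\ref{sec:asymptotic} we combine them and derive the formula for $h(n)$. Section~\ref{sec:conclusion} lists some remaining questions.

\section{Problem Formulation and Preliminaries}
\label{sec:prelim}

We write $[n]=\{1,2,\ldots,n\}$, and $A+x$ for $A\cup\{x\}$.

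\begin{definition}
A \emph{set mapping of order $\ell$} on a finite set $X$ is a function $f\colon 2^X\to2^X$ such that $f(A)\cap A=\varnothing$ and $|f(A)|\le\ell$ for all $A\subseteq X$. A set $Y\subseteq X$ is \emph{free} if $f(A)\cap Y=\varnothing$ for all $A\subseteq Y$. We denote by $h(n,\ell)$ the largest $d$ such that every set mapping of order $\ell$ on $n$ points has a free $d$-set, and by $N(d,\ell)$ the least $n$ with $h(n,\ell)\ge d$.
\end{definition}

Subsets of free sets are free. Enlarging an image creates no new free set, and hence $h(n,1)=h(n)$. For $X'\subseteq X$, the \emph{restriction} $A\mapsto f(A)\cap X'$ is a set mapping on $X'$, and its free sets are the free sets of $f$ that lie in $X'$. Therefore $h(n,\ell)$ is nondecreasing in $n$, and
\begin{equation}
\label{eq:inverse}
h(n,\ell)\ge d\quad\text{if and only if}\quad n\ge N(d,\ell).
\end{equation}

The next lemma allows us to construct only mappings of order one.

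\begin{lemma}
\label{lem:blowup}
Let $f$ be a set mapping of order one on $X$ with no free $d$-set, such that $f(A)=\varnothing$ whenever $|A|\le1$. Then $N(d,\ell)>\ell|X|$ for every $\ell\ge1$.
\end{lemma}

\begin{proof}
We define a set mapping $F$ of order $\ell$ on $X\times[\ell]$. A singleton $\{(x,a)\}$ is mapped to $\{x\}\times([\ell]\setminus\{a\})$. A set with at least two elements, whose projection on $X$ is $A$, is mapped to $f(A)\times[\ell]$. The empty set is mapped to itself. By the first rule, the projection is injective on every free set of $F$. By the second rule, the projection of such a set is free for $f$. Thus $F$ has no free $d$-set.
\end{proof}

\section{Bounds on the Size of Free Sets}
\label{sec:bounds}

In this section we show that free $d$-sets exist once $n$ slightly exceeds $\ell d\,2^{d-2}$. Fix $n>d\ge3$ and a set mapping $f$ of order $\ell$ on $[n]$, and let
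\[
\gamma=\frac{\ell}{n-d},\qquad \theta=\gamma\, d\,2^{d-2}.
\]
A \emph{block} is a set of the form $A+x$ with $x\in f(A)$. A set is free exactly when it contains no block. There are at most $\ell\binom n{b-1}$ blocks of size $b$. Hence, for $b\le d$, a uniformly random $b$-set is a block with probability at most $\ell b/(n-b+1)\le\gamma b$.

Let $\pi_j$ be the probability that a uniformly random $j$-set is free, so that $1=\pi_0\ge\pi_1\ge\cdots$. When $\pi_{j-1}>0$, define $\kappa_j=1-\pi_j/\pi_{j-1}$. We begin with two first moment estimates.

\begin{lemma}
\label{lem:first}
For $1\le j\le d-1$, we have $\pi_{j-1}\ge1-\theta2^{j-d}$ and $\pi_{j-1}-\pi_j\le\theta2^{j-d}$.
\end{lemma}

\begin{proof}
The expected number of blocks in a random $(j-1)$-set $J$ is at most $\sum_b\binom{j-1}{b}\gamma b=\gamma(j-1)2^{j-2}\le\theta2^{j-d}$. This proves the first inequality.

Let $x$ be a random point outside $J$. Then $\pi_{j-1}-\pi_j$ is the probability that $J$ is free and $J+x$ is not. In this event, some block in $J+x$ contains $x$. The expected number of such blocks is at most
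\[
\sum_{b=1}^j\binom{j-1}{b-1}\gamma b=\gamma(j+1)2^{j-2}\le\theta2^{j-d}. \qedhere
\]
\end{proof}

The same count for $d$-sets gives only $\pi_d\ge1-2\theta$. To gain the factor of two, we show that $\kappa_j$ can do little more than double in each step.

\begin{lemma}
\label{lem:step}
If $2\le j\le d$ and $\pi_{j-1}>0$, then
\[
\kappa_j\le2\kappa_{j-1}+\frac{2\theta\,2^{j-d}}{\pi_{j-1}\sqrt d}.
\]
\end{lemma}

\begin{proof}
Choose uniformly at random a $(j-2)$-set $I$ and an ordered pair of distinct points $x,y$ outside $I$. Let $\rho$ be the probability that $I+y$ is free and $I+x$ is not. We estimate $\rho$ in two ways.

Let $u=n-j+2$, and let $\varphi(I)$ be the fraction of the $u$ points $z\notin I$ for which $I+z$ is free. The mean of $\varphi$ is $\pi_{j-1}$, and $\varphi(I)=0$ unless $I$ is free. By the Cauchy--Schwarz inequality, $\mathbb E\varphi^2\ge\pi_{j-1}^2/\pi_{j-2}$. Hence
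\begin{equation}
\label{eq:rho-upper}
\Bigl(1-\frac1u\Bigr)\rho=\mathbb E\bigl[\varphi(1-\varphi)\bigr]\le\pi_{j-1}\kappa_{j-1}.
\end{equation}

Next, let $J=I+y$. For every pair $(J,x)$ such that $J$ is free and $J+x$ is not, fix a block $B\subseteq J+x$. This block contains $x$. Let $a_b$ be the probability that $(J,x)$ is such a pair and $|B|=b$. Then
\[
\sum_{b=1}^j a_b=\pi_{j-1}\kappa_j\qquad\text{and}\qquad a_b\le\gamma j\binom{j-1}{b-1}.
\]
Given $(J,x)$, the point $y$ is uniform in $J$. It lies outside $B$ with probability $\frac12-\delta_b$, where $\delta_b=\frac{b-1}{j-1}-\frac12$, and in that case $I+x$ contains $B$. Therefore
\[
\rho\ge\sum_b a_b\Bigl(\frac12-\delta_b\Bigr)\ge\frac{\pi_{j-1}\kappa_j}{2}-\gamma j\sum_b\binom{j-1}{b-1}\max\{\delta_b,0\}.
\]
If $b-1$ is binomially distributed with parameters $j-1$ and $\frac12$, then $\delta_b$ is symmetric about zero and has variance $1/(4(j-1))$. The mean of $\max\{\delta_b,0\}$ is thus at most $1/(4\sqrt{j-1})$, and we obtain
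\begin{equation}
\label{eq:rho-lower}
\rho\ge\frac{\pi_{j-1}\kappa_j}{2}-E,\qquad\text{where}\quad E=\frac{\gamma j\,2^{j-3}}{\sqrt{j-1}}.
\end{equation}

Since $\kappa_j\le1$ and $1/u\le\gamma\le E$, inequalities \eqref{eq:rho-upper} and~\eqref{eq:rho-lower} imply that
\[
\kappa_j\le2\kappa_{j-1}+\frac{2E}{\pi_{j-1}}+\frac1u\le2\kappa_{j-1}+\frac{3E}{\pi_{j-1}}.
\]
Finally, $j/\sqrt{j-1}$ is increasing for $j\ge2$. As $d\ge3$, this gives $3E\le\frac32\theta2^{j-d}/\sqrt{d-1}\le2\theta2^{j-d}/\sqrt d$.
\end{proof}

\begin{theorem}
\label{thm:free}
Let $n>d\ge3$, and suppose that
\[
\Delta=1-\frac{\ell d\,2^{d-2}}{n-d}-\frac{2\log d+10}{\sqrt d}>0 .
\]
Then, for every set mapping of order $\ell$ on $n$ points, at least a $\Delta/4$ fraction of the $d$-sets are free.
\end{theorem}

\begin{proof}
The assumption implies that $\theta<1$ and $d>100$. Let $t=\lceil\frac12\log d\rceil$ and $z_j=2^{d-j}\kappa_j$. By Lemma~\ref{lem:first}, we have $\pi_{j-1}\ge\frac12$ for all $j\le d-1$, and
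\[
z_{d-t}\le\frac{\theta}{1-2^{-t}}\le\theta+\frac2{\sqrt d}.
\]
By Lemma~\ref{lem:step}, $z_j\le z_{j-1}+4/\sqrt d$ for $d-t<j\le d-1$. It follows that
\[
z_{d-1}\le\theta+\frac{4t-2}{\sqrt d}\le\theta+\frac{2\log d+2}{\sqrt d}<1 .
\]
Hence $\kappa_{d-1}<\frac12$, and so $\pi_{d-1}=\pi_{d-2}(1-\kappa_{d-1})\ge\frac14$. One more application of Lemma~\ref{lem:step} gives $\kappa_d\le z_{d-1}+8/\sqrt d\le1-\Delta$. Thus $\pi_d=\pi_{d-1}(1-\kappa_d)\ge\Delta/4$.
\end{proof}

\begin{corollary}
\label{cor:upper}
For all sufficiently large $d$ and all $\ell\ge1$,
\[
N(d,\ell)\le\Bigl(1+\frac{3\log d}{\sqrt d}\Bigr)\ell d\,2^{d-2}.
\]
\end{corollary}

\begin{proof}
Let $\epsilon=3\log d/\sqrt d$, and let $n$ be the integer part of the right hand side. Then $n-d\ge(1+\epsilon-2^{3-d})\,\ell d\,2^{d-2}$, and hence $\theta\le1-\epsilon+O(\epsilon^2)$ with an absolute implied constant. Thus $\Delta\ge(\log d-10)/\sqrt d-O(\epsilon^2)$, which is positive for large $d$.
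\end{proof}

\section{Construction of Optimal Set Mappings}
\label{sec:construction}

We now construct set mappings that meet Corollary~\ref{cor:upper} asymptotically. The ground set will consist of about $d/2$ copies of almost every vector of $\F_2^{d-1}$.

\subsection{Zero-Sum Sets}

Let $3\le m\le d$, let $V=\F_2^{d-1}$, and let
\[
\Omega=V\times\{0,1,\ldots,m-1\}.
\]
A point $y=(v,i)$ has \emph{label} $\sigma(y)=v$ and \emph{index} $\iota(y)=i$. For $A\subseteq\Omega$, let $\sigma(A)\in V$ be the sum of the labels of its points, and let $\iota(A)\in\mathbb Z$ be the sum of their indices. We fix a linear order on $V$, and order $\Omega$ first by label and then by index.

A set $B\subseteq\Omega$ is \emph{zero-sum} if $\sigma(B)=0$. The zero-sum sets form a subspace of $\F_2^\Omega$ of dimension $t+1$, where $t=|\Omega|-d$. In the language of~\cite{CEKV}, the nonempty ones form a codeset that cools any $t$ wires. We say that a $d$-subset of $\Omega$ is \emph{degenerate} if all its zero-sum subsets have fewer than $m$ elements.

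\begin{lemma}
\label{lem:structure}
Every degenerate $d$-set $Y$ has a partition $Y=\{x\}\cup Q\cup Z$ such that $|Q|\le m-2$, $\sigma(Q)=\sigma(x)$, and the labels of the points of $Z$ are distinct and linearly independent.
\end{lemma}

\begin{proof}
Any $d$ vectors of $V$ are linearly dependent, so $Y$ has a nonempty zero-sum subset. Let $P$ be a largest one, and note that $|P|\le m-1$. Choose $x\in P$, and set $Q=P\setminus\{x\}$ and $Z=Y\setminus P$. If $Z$ had a nonempty zero-sum subset, then its union with $P$ would be a larger zero-sum subset of $Y$.
\end{proof}

\subsection{Large Zero-Sum Sets}

Let $B$ be a zero-sum set with elements $y_0<y_1<\cdots<y_{b-1}$, where $b\ge m$. The \emph{pivot} of $B$ is the point $y_j$, where $j\in\{0,1,\ldots,m-1\}$ and $j\equiv\iota(B)\pmod m$.

\begin{lemma}
\label{lem:pivot}
For every $A\subseteq\Omega$ with $|A|\ge m-1$, there is at most one point $x\notin A$ such that $A+x$ is a zero-sum set with pivot $x$.
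\end{lemma}

\begin{proof}
The label of $x$ must be $v=\sigma(A)$, so only its index $i$ is in question. Let $s$ be the number of points of $A$ whose label precedes $v$, and let $K$ be the set of indices of the points of $A$ with label $v$. Then $i\notin K$, and exactly $s+|\{k\in K:k<i\}|$ points of $A$ precede $x$. If $x$ is the pivot, then
\begin{equation}
\label{eq:pivot}
i-|\{k\in K:k<i\}|\equiv s-\iota(A)\pmod m .
\end{equation}
The left hand side is the size of $\{0,1,\ldots,i-1\}\setminus K$. It lies between $0$ and $m-1$, and it is strictly increasing as $i$ runs over the indices outside $K$. Hence~\eqref{eq:pivot} has at most one solution.
\end{proof}

\noindent{\bf Example.}
Let $d=m=3$, order the labels as binary numbers, and consider $B=\{(01,2),(10,0),(11,2)\}$. Since $\iota(B)=4\equiv1\pmod3$, the pivot is $(10,0)$. Given only $A=\{(01,2),(11,2)\}$, we find $v=10$, $s=1$, and $K=\varnothing$. Then~\eqref{eq:pivot} gives $i\equiv1-4\equiv0\pmod 3$, and the pivot is recovered.

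\subsection{Pointer Schemes}

Lemma~\ref{lem:pivot} will take care of all the $d$-sets that are not degenerate. For the degenerate ones we reserve a small set $W\subseteq V$, and delete from $\Omega$ all the points with labels in $W$. A set $A$ with $\sigma(A)\in W$ can then no longer be completed to a zero-sum set by one point, so its image is available for another purpose.

\begin{definition}
A \emph{$(d,m)$-pointer scheme} is a pair $(W,g)$, where $W\subseteq V$ and $g$ is a partial function from the subsets of $\Omega$ to $\Omega$, with the following property. Every degenerate $d$-set $Y\subseteq\Omega$ has a subset $A$ such that $|A|\ge2$, $\sigma(A)\in W$, and $g(A)\in Y\setminus A$.
\end{definition}

\begin{proposition}
\label{prop:scheme}
If $(W,g)$ is a $(d,m)$-pointer scheme, then $N(d,\ell)>\ell m\,(2^{d-1}-|W|)$ for every $\ell\ge1$.
\end{proposition}

\begin{proof}
Let $X=(V\setminus W)\times\{0,1,\ldots,m-1\}$. For $A\subseteq X$ with $2\le|A|<d$, define $f(A)$ by the following rules.
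\begin{itemize}
\item[(R1)] If $|A|\ge m-1$ and there is a point $x\in X\setminus A$ such that $A+x$ is a zero-sum set with pivot $x$, then $f(A)=\{x\}$.
\item[(R2)] If $\sigma(A)\in W$ and $g(A)\in X\setminus A$, then $f(A)=\{g(A)\}$.
\end{itemize}
In all other cases, $f(A)=\varnothing$. The point $x$ in (R1) is unique by Lemma~\ref{lem:pivot}. The two rules never apply to the same set, since in (R1) we have $\sigma(A)=\sigma(x)\notin W$. Thus $f$ is a set mapping of order one on $X$.

Let $Y\subseteq X$ be a $d$-set. If $Y$ is degenerate, then it is not free by (R2). Otherwise, $Y$ contains a zero-sum set $B$ with $|B|\ge m\ge3$. If $x$ is the pivot of $B$, then $f(B\setminus\{x\})=\{x\}$ by (R1), and again $Y$ is not free. The claim now follows from Lemma~\ref{lem:blowup}.
\end{proof}

\subsection{An Optimal Pointer Scheme}

Consider a degenerate set $Y=\{x\}\cup Q\cup Z$. For $R\subseteq Z$, the sets $A=Q\cup R$ have pairwise distinct sums. We would like one of these sums to announce the positions of $Q$ inside $A$ together with the index of $x$, since these data determine $x$. This is possible as long as $|Q|$ is somewhat smaller than $d/2$.

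\begin{theorem}
\label{thm:random}
Let $d$ be sufficiently large, and let $m=\lfloor d/2-2\sqrt{d\ln d}\rfloor$. Then there exists a $(d,m)$-pointer scheme with $|W|\le2^d/d$.
\end{theorem}

\begin{proof}
Let $r=\lfloor d/2\rfloor$. For an $r$-set $A\subseteq\Omega$ and $T\subseteq[r]$, let $A[T]$ consist of the points that occupy the positions in $T$ when $A$ is listed in increasing order. Independently for each $v\in V$, we make the following three independent choices.
\begin{enumerate}
\item Put $v$ in $W$ with probability $1/d$.
\item Choose a size uniformly from $\{0,1,\ldots,m-1\}$, and then a uniformly random set $T_v\subseteq[r]$ of this size.
\item Choose $i_v$ uniformly from $\{0,1,\ldots,m-1\}$.
\end{enumerate}
For an $r$-set $A$ with $\sigma(A)=v\in W$, define $g(A)=\bigl(\sigma(A[T_v]),\,i_v\bigr)$.

Fix a degenerate $d$-set $Y\subseteq\Omega$ and a partition $Y=\{x\}\cup Q\cup Z$ as in Lemma~\ref{lem:structure}. Neither depends on the random choices. Let $q=|Q|$, so that $|Z|=d-1-q$. A \emph{candidate} is an $r$-set $A$ with $Q\subseteq A\subseteq Q\cup Z$. There are $\binom{d-1-q}{r-q}$ candidates. We say that a candidate $A$ with sum $v$ \emph{succeeds} if $v\in W$, $A[T_v]=Q$, and $i_v=\iota(x)$. In this case $g(A)=x\in Y\setminus A$, as required of a pointer scheme.

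Each candidate succeeds with probability $1/\bigl(dm^2\binom rq\bigr)$. Distinct candidates have distinct sums, so these events are independent. Hence no candidate succeeds with probability at most $e^{-\lambda}$, where
\[
\lambda=\frac{\binom{d-1-q}{r-q}}{dm^2\binom rq}=\frac{\binom{d-1}{r}}{dm^2\binom{d-1}{q}} .
\]
The numerator on the right is the largest binomial coefficient of order $d-1$, and so it is at least $2^{d-1}/d$. Since $q\le m-2$, we have $\frac{d-1}2-q\ge2\sqrt{d\ln d}$. Hoeffding's inequality~\cite{Hoe63} gives $\binom kq\le2^k\exp\bigl(-2(k/2-q)^2/k\bigr)$ for $q\le k/2$, and hence $\binom{d-1}q\le2^{d-1}d^{-8}$. It follows that $\lambda\ge d^4$.

There are at most $|\Omega|^d\le4^{d^2}$ sets $Y$. Thus $(W,g)$ fails to be a pointer scheme with probability at most $4^{d^2}e^{-d^4}<\frac12$. By Markov's inequality, $|W|>2^d/d$ with probability at most $\frac12$. Some outcome therefore has both desired properties.
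\end{proof}

\begin{corollary}
\label{cor:lower}
For all sufficiently large $d$ and all $\ell\ge1$,
\[
N(d,\ell)>\Bigl(1-5\sqrt{\frac{\ln d}{d}}\Bigr)\ell d\,2^{d-2}.
\]
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:scheme} and Theorem~\ref{thm:random},
\[
N(d,\ell)>\ell m\,2^{d-1}\Bigl(1-\frac2d\Bigr)\ge\ell d\,2^{d-2}\Bigl(1-4\sqrt{\frac{\ln d}d}-\frac2d\Bigr)\Bigl(1-\frac2d\Bigr). \qedhere
\]
\end{proof}

\section{Efficient Set Mappings Based on Spreads}
\label{sec:spreads}

Rule (R1) is easy to evaluate, since only the $m$ points with label $\sigma(A)$ have to be tried. The pointer scheme of Theorem~\ref{thm:random}, however, is a random table of size exponential in $d$. In this section we replace the table by the decoder of a partial spread, at the cost of a constant factor in $m$. As in~\cite{CEKV,Dum89}, decoding amounts to a division in a finite field.

\begin{lemma}
\label{lem:spread}
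Let $\tau=\lfloor(d-1)/2\rfloor$, and let $c$ and $L$ be positive integers with $c+L\le\tau$. There exist a set $W\subseteq V$ with $|W|\le2^{c+L-\tau}|V|$ and a function $\cD\colon W\to\{0,1\}^L$ such that $\cD(W\cap U)=\{0,1\}^L$ for every affine subspace $U\subseteq V$ of codimension at most $c$. Membership in $W$ and the values of $\cD$ can be computed in time polynomial in $d$.
\end{lemma}

\begin{proof}
Let $\psi\colon V\to\F_{2^\tau}\times\F_{2^\tau}$ be the surjective $\F_2$-linear map that reads the first $2\tau$ coordinates. The subspaces
\[
S_\alpha=\{(\beta,\alpha\beta):\beta\in\F_{2^\tau}\},\qquad\alpha\in\F_{2^\tau},
\]
form a partial spread: each has dimension $\tau$ over $\F_2$, and any two meet only in zero. Write $\alpha$ as a string of $\tau$ bits. We call $\alpha$ \emph{admissible} if its last $\tau-c-L$ bits are zero, and then its first $L$ bits are its \emph{message}. Each message belongs to exactly $2^c$ admissible elements. Let $W$ consist of the vectors $v$ such that $\psi(v)\in S_\alpha\setminus\{0\}$ for an admissible $\alpha$, and let $\cD(v)$ be the message of this unique $\alpha$. The bounds on $|W|$ and on the running time follow at once.

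The affine subspace $\psi(U)$ has codimension at most $c$. Let $U_0$ be the linear subspace parallel to it, and call $\alpha$ \emph{exceptional} if $U_0+S_\alpha$ is not the whole space. For an exceptional $\alpha$, some nonzero linear functional vanishes on both $U_0$ and $S_\alpha$. Fewer than $2^c$ nonzero functionals vanish on $U_0$. None of them vanishes on two members of the partial spread, since any two members span the whole space. Hence fewer than $2^c$ elements are exceptional.

Consequently, every message belongs to an admissible $\alpha$ that is not exceptional. For this $\alpha$, the set $\psi(U)\cap S_\alpha$ has at least $2^{\tau-c}\ge2$ elements, so it contains a nonzero one. Any preimage of this element in $U$ lies in $W$ and decodes to the given message.
\end{proof}

The positions of $Q$ inside $Q\cup R$ depend on $R$, so they cannot serve as the message in Lemma~\ref{lem:spread}. We describe $Q$ by its image under a hash function instead.

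\begin{theorem}
\label{thm:explicit}
Let $d$ be sufficiently large, and let $m=\lfloor d/15\rfloor$. Then there is an explicit $(d,m)$-pointer scheme $(W,g)$ with $|W|\le2^{-d/100}|V|$, for which membership in $W$ and the values of $g$ on sets of fewer than $d$ points can be computed in time polynomial in $d$.
\end{theorem}

\begin{proof}
We use a standard family of hash functions, in the manner of Carter and Wegman~\cite{CW79}. Let $p$ be the least prime with $p\ge d^3$, so that $p\le2d^3$. Write each $y\in\Omega$ as a string of $2d$ bits, and view these bits as the coefficients of a polynomial $y(\cdot)$ over $\F_p$. A \emph{seed} $(z,a,b)\in\F_p^3$ defines the function
\[
\eta(y)=\bigl((a\,y(z)+b)\bmod p\bigr)\bmod d .
\]
Let $y\ne y'$, and choose the seed at random. Then $y(z)=y'(z)$ with probability at most $2d/p$. For any other $z$, the pair $(a\,y(z)+b,\;a\,y'(z)+b)$ is uniform in $\F_p^2$. Therefore
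\begin{equation}
\label{eq:hash}
\Pr[\eta(y)=\eta(y')]\le\frac{2d}p+\frac1d+\frac1p\le\frac1d+\frac3{d^2}.
\end{equation}

A message consists of a seed, a set $T\subseteq\{0,1,\ldots,d-1\}$ with $|T|\le m$, and an index $i$. Let $H$ be the binary entropy function. The number of messages is at most $p^3m\,2^{H(1/15)d}$, and $H(1/15)<0.354$. Thus, for large $d$, a message can be written with $L=\lfloor0.355d\rfloor$ bits, and it can be read in polynomial time by enumerative coding~\cite{Cov73}. Let $c=2m$. Since $c+L\le0.489d$, we have $\tau-c-L\ge d/100$ for large $d$. Let $W$ and $\cD$ be given by Lemma~\ref{lem:spread}. If $\sigma(A)\in W$ and $\cD(\sigma(A))$ represents a message $(\eta,T,i)$, define
\[
g(A)=\bigl(\sigma(\{y\in A:\eta(y)\in T\}),\ i\bigr).
\]

Now let $Y=\{x\}\cup Q\cup Z$ be a degenerate set, partitioned as in Lemma~\ref{lem:structure}, and let $q=|Q|\le m-2$. By~\eqref{eq:hash}, the expected number of pairs $(y,y')\in Q\times Z$ with $\eta(y)=\eta(y')$ is at most $q+3q/d\le m$. Fix a seed with at most $m$ such pairs, and let
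\[
T=\eta(Q),\qquad Z'=\{y\in Z:\eta(y)\notin T\}.
\]
Then $|Z'|\ge d-1-q-m\ge d+1-2m$. Fix two points of $Z'$, and let $R$ run over the subsets of $Z'$ that contain both. The labels in $Z'$ are linearly independent, so the sums $\sigma(Q\cup R)$ fill an affine subspace of dimension $|Z'|-2$. Its codimension in $V$ is at most $2m=c$.

By Lemma~\ref{lem:spread}, one of these sets $A=Q\cup R$ has its sum in $W$ and decodes to the message $(\eta,T,\iota(x))$. The points of $A$ that are hashed into $T$ are exactly the points of $Q$. Hence $g(A)=(\sigma(Q),\iota(x))=x\in Y\setminus A$. Since $|A|\ge2$, the pair $(W,g)$ is a pointer scheme.
\end{proof}

The resulting ground set is also easy to number. A vector $v$ lies outside $W$ exactly when $\psi(v)$ has first coordinate zero, or equals $(\beta,\alpha\beta)$ with $\beta\ne0$ and with a nonzero bit among the last $\tau-c-L$ bits of $\alpha$. Both cases are products of simple sets of bit strings. Thus one can pass between the points of $X$ and the integers in $[\,|X|\,]$ in polynomial time.

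\section{Asymptotic Behavior}
\label{sec:asymptotic}

Corollaries~\ref{cor:upper} and~\ref{cor:lower} together give the sharp threshold.

\begin{theorem}
\label{thm:main}
There is an absolute constant $d_0$ such that, for all $d\ge d_0$ and all $\ell\ge1$,
\[
1-5\sqrt{\frac{\ln d}d}\;<\;\frac{N(d,\ell)}{\ell d\,2^{d-2}}\;\le\;1+\frac{3\log d}{\sqrt d}.
\]
\end{theorem}

We now invert this estimate. Let $G(x)=\log x-\log\log x+2$.

\begin{corollary}
\label{cor:h}
As $n/\ell\to\infty$, we have $h(n,\ell)=\lfloor G(n/\ell)+o(1)\rfloor$. Moreover,
\[
h(n)=\lfloor\log n-\log\log n+2\rfloor
\]
for all $n$ outside a set of natural density zero.
\end{corollary}

\begin{proof}
Let $x=n/\ell$ and $d=h(n,\ell)$. By Corollary~\ref{cor:upper}, $d\to\infty$ as $x\to\infty$. By~\eqref{eq:inverse}, $N(d,\ell)\le n<N(d+1,\ell)$. Taking logarithms and applying Theorem~\ref{thm:main}, we obtain
\[
d+\log d-2-o(1)\le\log x<d+\log d-1+o(1).
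\]
In particular, $\log d=\log\log x+o(1)$. Therefore $G(x)-1-o(1)<d\le G(x)+o(1)$, which is the first claim.

It follows that $h(n)=\lfloor G(n)\rfloor$ unless $G(n)$ is within $o(1)$ of an integer. For a large integer $k$, let $x_k$ be the large solution of $G(x_k)=k$. Since $G'(x)=(1+o(1))/(x\ln2)$, the exceptional $n$ that belong to $k$ lie in an interval of length $o(x_k)$ around $x_k$. Also $x_{k+1}/x_k\to2$, so the union of these intervals has density zero.
\end{proof}

Finally, we compare the explicit construction with the optimum.

\begin{corollary}
\label{cor:explicit}
If $n/\ell$ is sufficiently large, then there is an explicit set mapping of order $\ell$ on $[n]$ whose free sets have at most $h(n,\ell)+3$ elements. For $\ell=1$, it can be evaluated in time polynomial in $\log n$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:scheme} to the scheme of Theorem~\ref{thm:explicit}. For every large $d$, this gives an explicit mapping of order $\ell$ with no free $d$-set, on a ground set of size
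\[
n_d=\ell\lfloor d/15\rfloor\,(2^{d-1}-|W|)=\Bigl(\frac2{15}-o(1)\Bigr)\ell d\,2^{d-2}.
\]
We take the least such $d$ with $n_d\ge n$, and restrict the mapping to the first $n$ points. By Theorem~\ref{thm:main}, $N(k-3,\ell)=(\frac18+o(1))\,\ell k\,2^{k-2}$, which is less than $n_k$ for large $k$. For $k=h(n,\ell)+4$ we have $n<N(k-3,\ell)$, and hence $d\le k$. Sets with $d$ or more points have empty image and $d=O(\log n)$, so the bound on the running time follows from Theorem~\ref{thm:explicit}.
\end{proof}

\section{Conclusion and Future Research}
\label{sec:conclusion}

We have shown that the threshold for a free $d$-set in set mappings of order $\ell$ is $(1+o(1))\,\ell d\,2^{d-2}$. This closes the gap left by Erd\H{o}s and Spencer, confines $h(n)$ to at most two values for every large $n$, and determines it for almost all $n$. Linear dependence over $\F_2$ turns out to be asymptotically extremal, provided that each vector is repeated about $d/2$ times. The following questions remain.

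\begin{enumerate}
\item What is the true order of the error term in Theorem~\ref{thm:main}? Both of our estimates lose at least a term of order $1/\sqrt d$, because the size of a typical block fluctuates by about $\sqrt d$.
\item Is there an explicit pointer scheme with $m=(\frac12-o(1))d$ and $|W|=o(|V|)$? Such a scheme would remove the additive three in Corollary~\ref{cor:explicit} for almost all $n$.
\item Suppose that a set mapping on $(1-o(1))N(d,1)$ points has no free $d$-set. Must most of its blocks of size about $d/2$ be zero-sum sets for some labeling by $\F_2^{d-1}$?
\end{enumerate}

\end{document}
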